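\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\gv}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\Reach}{Reach}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\disp}{disp}
\DeclareMathOperator{\load}{load}
\DeclareMathOperator{\vol}{vol}

\title{The Asymptotic Size of VASS State Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the number of configurations reachable in a VASS from $p(u+nv)$ is either $2^{\Omega(n)}$ or $(\gamma+o(1))\,n^k$, where $\gamma>0$ and $k$ is a computable integer. Thus, the leading term in Ehrhart's theorem survives for Petri net reachability sets, although these need not be semilinear. With several parameters, a polynomially bounded state space has the size of a computable minimum of polynomials up to a constant factor, as long as no parameter is exponentially larger than another. When all counters start at a linear value, the degree is computable in polynomial time for strongly connected VASS, and deciding whether it equals a given number is $\mathbf{DP}$-complete for general VASS. For arbitrary initial values, the degree has no primitive recursive bound.
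\end{abstract}

\section{Introduction}

Vector addition systems with states (VASS), or equivalently Petri nets, model systems built from many identical processes or resources. Such a model usually has a parameter $n$, say the number of clients or of parts in a production line. The cost of explicit model checking and of Markov chain analysis then depends on one question: how many configurations are reachable for a given $n$? In this paper, we determine the asymptotic form of the answer for every VASS whose state space does not grow exponentially.

Let $p$ be a state of a VASS with $d$ counters, and let $u,v\in\N^d$. The \emph{state-space size} is the function $R$ where $R(n)\in\N\cup\{\infty\}$ is the number of configurations reachable from $p(u+nv)$. The vector $v$ may have zero entries.

\begin{example}\label{ex}
Consider two states $p,q$ and counters $a,b,c,z,z'$. A loop at $p$ moves a token from $a$ to $b$ and increments $z$. A loop at $q$ moves a token from $b$ to $a$ and increments $z'$. Changing the state decrements $c$. We start in $p(n,0,n,0,0)$. The counters attain values of order $n,n,n,n^2,n^2$, which gives $R\in O(n^7)$. However, $a+b=n$ and $z-z'=b$ always hold. After $j\le n$ changes of state, $z$ takes $jn/2+O(n)$ values for each $b\in\{0,\dots,n\}$. Hence, $R(n)=n^4/4+O(n^3)$. The state equation does not help to find this number, since it has infinitely many solutions for $z$.
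\end{example}

\noindent\textbf{Existing results.}
Watson and Desrochers~\cite{WD} estimate the state-space size of nets assembled from particular subnets. Berthomieu, Le Botlan, and Dal Zilio~\cite{BLD} obtain exact polynomial formulae for nets that can be completely reduced to linear constraints. If the reachable configurations are Presburger definable uniformly in $n$, then a finite $R$ is eventually a quasi-polynomial~\cite{Woods}. This generalizes Ehrhart's theorem on lattice points in dilated polytopes~\cite{Ehrhart}. It does not cover general VASS, whose reachability sets need not be semilinear~\cite{HP}, and it does not apply to Example~\ref{ex}.

The closest results for general VASS concern the maximal length of a computation and the maximal value of a counter when \emph{all} counters start at $n$. Following~\cite{BCKNVZ,Leroux}, Zuleger~\cite{Zuleger} proved that in a strongly connected VASS these functions are either $\Theta(n^k)$ with $k\in\N$ or at least exponential. Ajdar\'ow and Ku\v cera~\cite{AK} extended this to all VASS and classified the complexity of the corresponding decision problems. For these initial configurations, their results decide whether $R$ is polynomially bounded. They do not determine its growth, because the counters are not independent. To our knowledge, it has remained open whether a polynomially bounded $R$ has a degree at all, even for strongly connected VASS.

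\medskip\noindent\textbf{Our contribution.}
We settle this question for all VASS and all $u,v$.
\begin{itemize}
\item Either $R\in 2^{\Omega(n)}$, or $R\in\Theta(n^k)$ for an integer $k$. The alternative is decidable and $k$ is computable (Theorem~\ref{thm:growth}). The theorem covers several parameters, where $n^k$ is replaced by a minimum of polynomials. It also covers other counting functions, including the multivariate termination complexity.
\item In the polynomial case, $R(n)/n^k$ converges to a positive limit (Theorem~\ref{thm:limit}).
\item For strictly positive $v$, the problems whether $R\in\Omega(n^k)$, $R\in O(n^k)$, and $R\in\Theta(n^k)$ are complete for $\mathbf{NP}$, $\mathbf{coNP}$, and $\mathbf{DP}$. They are in $\mathbf P$ for strongly connected VASS. For general $v$, the degree has no primitive recursive bound (Theorem~\ref{thm:complexity}).
\end{itemize}
The first two results parallel the theorems of Bass~\cite{Bass} and Pansu~\cite{Pansu} on nilpotent groups. The degree is a weighted sum of dimensions, and the leading coefficient comes from volumes of limit shapes.

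We use the KLM decomposition~\cite{Mayr,Kosaraju,Lambert,LS} as a black box. Our upper bound follows Zuleger's principle that the bound on a counter and the bound on a transition multiply~\cite{Zuleger}. As in~\cite{AK}, we treat each sequence of strongly connected components separately, and we combine computations by giving each its own share of the counters. The main new steps are a criterion for ordering a flow into a computation (Lemma~\ref{lem:order}) and a construction that transfers a computation from one scale to all sufficiently large scales (Lemma~\ref{lem:scale}).

\section{Preliminaries}\label{sec:prelim}

A \emph{VASS} $\A$ with $d$ counters is a finite directed multigraph where each edge $e$ has a label $\Delta(e)\in\Z^d$. A \emph{configuration} $p(u)$ consists of a vertex (state) $p$ and $u\in\N^d$. An edge $e$ from $p$ to $q$ leads from $p(u)$ to $q(u+\Delta(e))$, provided this is a configuration. The set of configurations reachable from $p(u)$ is $\Reach(p(u))$.

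The Parikh vector of a path $\pi$ is denoted by $\#\pi$. Paths and cycles may repeat edges. For a real vector $f$ indexed by edges, we put $\Delta(f)=\sum_e f_e\Delta(e)$, and $\Delta(\pi)=\Delta(\#\pi)$. We call $f$ a \emph{circulation} if inflow equals outflow at every vertex. For a set $S$ of vertices, $f|S$ is the restriction of $f$ to the edges with source in $S$, and $f(\partial S)$ is the sum of $f$ over the set $\partial S$ of edges with exactly one endpoint in $S$. If counter $i$ stays in $[0,h]$ along a path with Parikh vector $f$, then
\begin{equation}\label{eq:cut}
|\Delta_i(f|S)|\le h\,(1+f(\partial S)),
\end{equation}
because the edges with source in $S$ form at most $1+f(\partial S)$ maximal subpaths. Unless stated otherwise, hidden constants depend only on the instance under consideration.

\begin{definition}
A \emph{counting instance} consists of a VASS, a configuration $p(u)$, a state $q$, a pattern $w\in(\N\cup\{\omega\})^d$, a number $1\le m\le d$, and an integer matrix $\lambda$ with $d$ columns. A vector $y$ is \emph{final} if $q(y)\in\Reach(p(u))$ and $y$ agrees with the finite entries of $w$. Its \emph{inputs} are $y_1,\dots,y_m$, and its \emph{output} is $\lambda(y)$. For $x\in\N^m$, the \emph{counting function} $N(x)$ is the number of distinct outputs of final vectors with inputs at most $x$.
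\end{definition}

The state-space size $R(x)=|\Reach(p(u+\sum_s x_sv_s))|$, where $v_s\in\N^d$, is a counting function. Add a new initial state with a loop for each $s$ that adds $v_s$ and increments a fresh input counter $y_s$, and let this state lead to $p$. From every original state, allow a move to a new final state that records the original state in a fresh counter. The output consists of this record and of the original counters minus $\sum_s y_sv_s$. By monotonicity, $N=R$. Similarly, if the output is a step counter, then $N(x)-1$ is the maximal length of a computation.

\medskip\noindent\textbf{Chains.}
A \emph{chain} consists of disjoint strongly connected VASS $G_1,\dots,G_r$, vertices $p_j,q_j$ of $G_j$, an entry and an exit pattern in $(\N\cup\{\omega\})^d$ for each $G_j$, and vectors $b_1,\dots,b_{r-1}\in\Z^d$. Its variables are $z=(\alpha^j,f^j,\beta^j)_{j\le r}$. Its \emph{equations} say that
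\begin{itemize}
\item $f^j$ satisfies the flow equations of a path from $p_j$ to $q_j$ in $G_j$;
\item $\beta^j=\alpha^j+\Delta(f^j)$ and $\alpha^{j+1}=\beta^j+b_j$;
\item $\alpha^j$ and $\beta^j$ agree with the finite entries of the entry and exit pattern.
\end{itemize}
The variables prescribed by the last item are \emph{fixed}, and all others are \emph{free}. Let $X$ be the real solution space of the homogeneous equations. A \emph{pseudo-run} is a non-negative integer solution $z$ together with paths $\pi_j$ from $p_j$ to $q_j$ such that $\#\pi_j=f^j$. It is a \emph{run} if no counter becomes negative when $\pi_j$ is executed from $\alpha^j$. The inputs and the output $\lambda(z)$ of $z$ are those of $\beta^r$.

A chain is \emph{perfect} if the following conditions hold.
\begin{enumerate}
\item The equations have a non-negative integer solution, and some vector of $X$ is positive on all free variables.
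\item In each $G_j$, every counter is declared \emph{rigid} or \emph{active}. A rigid counter has fixed entry and exit values, and its value along the paths from $p_j$ is a non-negative function of the current vertex.
\item There is a cycle $\gamma_j^-$ at $p_j$ which keeps every active counter with a fixed entry value non-negative when started from this value, and strictly increases it. There is a cycle $\gamma_j^+$ at $q_j$ which, executed backwards, does the same for the active counters with fixed exit values.
\end{enumerate}

\begin{proposition}[KLM decomposition \cite{Mayr,Kosaraju,Lambert,LS}]\label{prop:klm}
For a counting instance, one can compute finitely many perfect chains such that the vectors $\beta^r$ of their runs are exactly the final vectors. In these chains, $\alpha^1$ is fixed to $u$ and all edge labels are labels of $\A$.
\end{proposition}

In~\cite{LS}, these chains are the normal KLM sequences. Let $N_\xi(x)$ be the number of outputs of the runs of a chain $\xi$ with inputs at most $x$. Then $N=\Theta(\sum_\xi N_\xi)$.

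For a fixed perfect chain, we regard the counters of different components as distinct, write $I$ for the set of all active counters, and omit the superscripts $j$. By condition~1, there is an integer solution that is non-negative and positive on all edges. Euler's theorem turns it into a pseudo-run, which we denote by $\rho_0$.

\section{The Order of Growth}\label{sec:growth}

This section determines every polynomially bounded counting function up to a constant factor. Functions in $2^{\Omega(n)}$ may take the value $\infty$.

\begin{theorem}\label{thm:growth}
For every counting function $N$, exactly one of the following holds.
\begin{itemize}
\item $N(n,\dots,n)\in 2^{\Omega(n)}$.
\item There are polynomials $P_1,\dots,P_\ell\in\N[x_1,\dots,x_m]$ and a constant $C$ such that
\[
\tfrac1C\min_j P_j(x)\ \le\ N(x)\ \le\ C\min_j P_j(x).
\]
The upper bound holds for all positive $x$. The lower bound holds whenever $\min x\ge C$ and $\max x\le 2^{(\min x)/C}$.
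\end{itemize}
The alternative is decidable and the polynomials are computable.
\end{theorem}

Some restriction on $\max x$ is necessary. Consider a VASS that repeatedly doubles a counter with initial value~$1$, paying for each round from $x_1$ and for each increment from $x_2$. Its computations have length $O(x_1+x_2)$. As $x_2\to\infty$, their maximal length stabilizes at $2^{\Theta(x_1)}$.

\medskip\noindent\textbf{Intuition.}
By~\eqref{eq:cut}, a set of states has a large effect on a counter only if the counter is large or the boundary of the set is crossed often. Starting from the bounds on the inputs, we can therefore bound more and more linear forms, each by a product of two earlier bounds. This yields a decreasing sequence of cones, which describe the directions available at larger and larger scales. The resulting estimate is tight because~\eqref{eq:cut} has the following converse, proven in Appendix~\ref{app:order}.

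\begin{lemma}\label{lem:order}
Let $f$ be an integer circulation that is positive on all edges of a strongly connected VASS $G$. For every vertex $o$, there is a cycle at $o$ with Parikh vector $f$ and the following property. If $h_i\ge0$ and $|\Delta_i(f|S)|\le h_if(\partial S)$ for all non-empty proper sets $S$ of vertices, then every prefix $\pi$ of the cycle satisfies
\[
\Delta_i(\pi)=\theta\,\Delta_i(f)+O(1+h_i)\quad\text{for some }\theta\in[0,1].
\]
The hidden constant depends only on $G$.
\end{lemma}

\subsection{Frames and elimination orders}

Fix a perfect chain. Let $K$ be the rational cone of all non-negative vectors $(\alpha,f^-,\mu,f^+,\beta)$ such that, in every component, $f^-$ and $f^+$ are circulations and $\mu=\alpha+\Delta(f^-)$, and such that the \emph{merged vector} $(\alpha,f^-+f^+,\beta)$ belongs to $X$. A \emph{frame} $F$ is an integer vector of $K$ together with cycles $\pi_j^-$ at $p_j$ and $\pi_j^+$ at $q_j$ whose Parikh vectors are given by $f^-$ and $f^+$.

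For $i\in I$, the \emph{deficit} $\df_i(F)$ is the least $h\ge0$ such that counter $i$ stays at or above $-h$ when $\pi_j^-$ is executed from $\alpha$ and $\pi_j^+$ from $\mu$. The deficit of a pseudo-run is defined likewise. A pseudo-run with zero deficit is a run.

For a pseudo-run $\rho$ with paths $\pi_j$, let $F[\rho]$ be the pseudo-run with paths $\pi_j^-\pi_j\pi_j^+$, whose vector is that of $\rho$ plus the merged vector of $F$. For a frame $F'$ with cycles $\sigma_j^\pm$, let $F[F']$ be the frame with cycles $\pi_j^-\sigma_j^-$ and $\sigma_j^+\pi_j^+$ and with the sum of the two vectors. Nesting is associative. While the inner object $Y$ is executed, the frame contributes $\mu(F)$ to the counters. While the frame is executed, $Y$ contributes its non-negative entry or exit values. Hence,
\begin{equation}\label{eq:nest}
\df_i(F[Y])\le\max\{\df_i(F),\ \df_i(Y)-\mu_i(F)\}.
\end{equation}
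In particular, the $c$-fold nesting $F^c$ has no larger deficit than $F$.

The next lemma is the standard pumping argument for perfect chains~\cite{Kosaraju,Lambert}.

\begin{lemma}\label{lem:pump}
For every integer $s\ge1$, there is a frame $U_s$ with vector $O(s)$ such that $U_s[\rho]$ is a run whenever the pseudo-run $\rho$ has deficit at most $s$. Moreover, some vector of $K$ is positive on all edge coordinates, all $\mu_i$ with $i\in I$, and all free entry and exit values.
\end{lemma}
\begin{proof}
Take an integer vector $(\alpha,f,\beta)\in X$ whose free variables are large compared with the lengths and counter changes of the cycles $\gamma_j^\pm$. In each component, $f-\#\gamma^--\#\gamma^+$ is positive, so it is the Parikh vector of a cycle $\sigma$ at $p_j$. Put $a=\alpha+\Delta(\gamma^-)$ and $b=a+\Delta(\sigma)=\beta-\Delta(\gamma^+)$. Both vectors are at least $1$ on active counters and $0$ on rigid ones.

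Let $U_s$ have the cycles $(\gamma^-)^s\sigma^s$ and $(\gamma^+)^s$, and the values $s\alpha,sb,s\beta$. In $U_s[\rho]$, the part $(\gamma^-)^s$ keeps an active counter non-negative, by condition~3 if its entry value is fixed and by the choice of $\alpha$ otherwise. The part $(\gamma^+)^s$ is symmetric. After $t\le s$ copies of $\sigma$, the counter is at least $(s-t)a_i+tb_i\ge s$. Hence, it stays non-negative along $\sigma^s$ once $s$ is at least some constant $s_0$. Along $\rho$, it is at least $sb_i-s\ge0$. For $s<s_0$, use $U_{s_0}$.

For the last claim, take $f^\pm=\#\gamma^\pm+\frac12\#\sigma$, which gives $\mu=(a+b)/2$.
\end{proof}

We consider two kinds of linear forms on $K$. The \emph{input forms} are the $m$ inputs. The \emph{cut forms} are $\Delta_i(f^-|S)$ and $\Delta_i(f^+|S)$, where $i\in I$ and $S$ is a non-empty proper set of vertices of the component of $i$. The form $\Delta_i(f^\pm|S)$ \emph{depends} on the coordinates $\mu_i$ and $f_e^\pm$ for $e\in\partial S$. An input form depends on no coordinate.

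\begin{definition}
For a sequence $c_1,\dots,c_p$ of distinct forms, let $K_t$ be the subcone of $K$ where $c_1,\dots,c_t$ vanish. The sequence is an \emph{elimination order} if each $c_t$ depends only on coordinates vanishing on $K_{t-1}$, and no further form can be appended subject to this rule.
\end{definition}

A form that can be appended at some point remains available until it is used. Therefore, all elimination orders use the same set of forms and end with the same cone $K_*$.

Fix an order. For a coordinate $v$, let $\tau(v)$ be the least $t$ such that $v$ vanishes on $K_t$, and let $\tau(v)=p+1$ if there is none. The coordinates listed in Lemma~\ref{lem:pump} have $\tau\ge1$. Given a positive $x\in\N^m$, define
\[
w_0=1,\qquad w_t=\max\{w_{t-1},\mathrm{weight}(c_t)\},\qquad B(v)=w_{\tau(v)}.
\]
Here, the $s$-th input form has weight $x_s$, and $\Delta_i(f^\pm|S)$ has weight $B(\mu_i)\cdot\max_{e\in\partial S}B(f_e^\pm)$. The number $w_{p+1}$ is needed only for the lower bound and is chosen there. Finally, let $L_t$ be the linear span of $\lambda(K_t)$, and put
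\[
\Phi(x)=\prod_{t=1}^p w_t^{\,\dim L_{t-1}-\dim L_t}.
\]

An order is \emph{greedy} for $x$ if it always appends an available form of least weight. A form that first becomes available after step $t$ has weight at least $w_t$. Thus, in a greedy order, $w_t=\mathrm{weight}(c_t)$ for all $t$, and $w_1=\min x$.

\subsection{Lower bounds}

Let $\max x\le2^{\min x}$, and fix a greedy order for $x$. Since $w_p\le(\max x)^{O(1)}$, we have $\log w_p=O(w_1)$. Choose any integer $w_{p+1}\ge w_p$ with $\log w_{p+1}=O(w_1)$.

For $0\le t\le p$, fix an integer vector $z^t$ in the relative interior of $K_t$. It is positive exactly on the coordinates with $\tau>t$. An integer vector of $K$ is \emph{$h$-balanced} if all its edge coordinates are positive and $|\Delta_i(f^\pm|S)|\le h_if^\pm(\partial S)$ for all cut forms. Since $\alpha,\mu,\beta\ge0$, Lemma~\ref{lem:order} turns such a vector into a frame with $\df_i=O(1+h_i)$.

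We first build a frame that supplies a large reserve in all counters.

\begin{lemma}\label{lem:reserve}
For every constant $c$, there is a frame $F$ with the following properties. Its inputs are $O(x)$ componentwise. Each coordinate $v$ with $\tau(v)\ge1$ is at least $B(v)$. If $\rho$ is a pseudo-run with $\df_i(\rho)\le cB(\mu_i)$ for all $i\in I$, then $F[\rho]$ is a run.
\end{lemma}
\begin{proof}
For $t=1,\dots,p+1$, we construct a frame $F_t$ with inputs $O(x)$ and deficit $O(w_1)$, in which each coordinate $v$ with $\tau(v)\ge1$ is at least $\min\{B(v),w_t\}$. By~\eqref{eq:nest} and Lemma~\ref{lem:pump}, we can then take $F=U_s[F_{p+1}^{\lceil c\rceil}]$ with $s=O(w_1)$.

The vector $z^0$ is $O(1)$-balanced, and $F_1$ is the $w_1$-fold nesting of its frame. Suppose that $F_t$ is given. Let $M\ge1$ be an integer constant, specified below. For an integer $h\ge1$, put $\vartheta=h/w_{t+1}$ and
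\[
Y_h=Mz^0+\sum_{s=1}^{t+1}\lceil\vartheta w_s\rceil\, z^{s-1}.
\]
Consider a cut form $g=\Delta_i(f^\pm|S)$, and let $b=B(\mu_i)$ and $b'=\max_{e\in\partial S}B(f^\pm_e)$. If $g=c_j$, then $w_j=bb'$ and $g$ vanishes on $z^{s-1}$ for $s>j$. If $g$ does not occur in the order, then $b$ or $b'$ equals $w_{p+1}$. In both cases, $Y_h$ satisfies
\[
|g(Y_h)|\le C\,\bigl(M+\vartheta\min\{bb',w_{t+1}\}\bigr),\qquad
f^\pm(\partial S)\ge M+\vartheta\min\{b',w_{t+1}\},
\]
where $C$ is independent of $M$. The ratio $|g(Y_h)|/f^\pm(\partial S)$ is at most $Cb$, and also at most $C(1+h/M)$. Hence, $Y_h$ is the vector of a frame with
\[
\df_i(Y_h)\le C'\min\{B(\mu_i),\,1+h/M\},
\]
where $C'$ is independent of $M$. Fix $M\ge2C'$.

Let $Y=Y_1[Y_2[Y_4[\cdots Y_H]]]$, where $H$ is the least power of two with $H\ge w_{t+1}$. If $\tau(\mu_i)>t$, then $\mu_i(Y_{h/2})\ge h/2$, so~\eqref{eq:nest} gives $\df_i(Y)=O(1)$. If $\tau(\mu_i)\le t$, then $\df_i(Y)\le C'B(\mu_i)\le C'\mu_i(F_t)$. Therefore, $F_{t+1}=F_t^{\lceil C'\rceil}[Y]$ has deficit $O(w_1)$. Its coordinates are large enough, because this already holds for $Y_H$.

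It remains to bound the inputs. If the $s$-th input form is $c_j$, then $w_j=x_s$ and the form vanishes on $z^j,z^{j+1},\dots$. Its value on $Y_h$ is thus $O(1+\vartheta x_s)$. There are $O(w_1)$ values of $h$, and the corresponding $\vartheta$ sum to at most $4$. So the total is $O(x_s)$.
\end{proof}

\begin{lemma}\label{lem:lower}
There is a constant $C$ such that $N_\xi(Cx)\ge\Phi(x)\cdot w_{p+1}^{\,\dim L_p}$.
\end{lemma}
\begin{proof}
Put $L_{p+1}=\{0\}$. For $1\le t\le p+1$, fix a set $E_t$ of integer vectors of $K_{t-1}$ whose outputs form a basis of $L_{t-1}$ modulo $L_t$. Consider the vectors
\[
Y=\sum_{t=1}^{p+1}\Bigl(w_tz^{t-1}+\sum_{z\in E_t}a_z\,z\Bigr),\qquad a_z\in\{0,\dots,w_t-1\}\text{ for }z\in E_t .
\]
They have pairwise distinct outputs, and their number is as claimed. In the notation of the previous proof, $Y$ has inputs $O(x)$, and every cut form satisfies $|g(Y)|=O(bb')$ and $f^\pm(\partial S)\ge b'$. So $Y$ is the vector of a frame with $\df_i=O(B(\mu_i))$. By Lemma~\ref{lem:reserve}, one frame $F$ makes all $F[Y[\rho_0]]$ into runs with inputs $O(x)$.
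\end{proof}

\subsection{Upper bounds}

\begin{lemma}\label{lem:upper}
Fix any elimination order and any positive $x$. Take a run with inputs at most $x$, and cut each $\pi_j$ at an arbitrary position. Let $\hat z=(\alpha,f^-,\mu,f^+,\beta)$ record the Parikh vectors of the two parts and the counter values $\mu$ at the cuts. Then $\dist(\hat z,K_t)=O(w_t)$ for $0\le t\le p$. If $\lambda(K_*)=\{0\}$, then $N_\xi(x)=O(\Phi(x))$.
\end{lemma}
\begin{proof}
Hoffman's bound~\cite{Hoffman} says that the distance of a vector $z\ge0$ from a fixed cone $\{z'\ge0: Az'=0\}$ is $O(\|Az\|)$. The vector $\hat z$ is non-negative and violates the equations of $K$ by $O(1)$. Hence,
\[
\dist(\hat z,K_t)=O\bigl(1+\textstyle\sum_{s\le t}|c_s(\hat z)|\bigr).
\]
We show $|c_t(\hat z)|=O(w_t)$ by induction on $t$, simultaneously for all positions of the cuts. This is clear for an input form. Let $c_t=\Delta_i(f^\pm|S)$. By the induction hypothesis, every coordinate $v$ with $\tau(v)<t$ is $O(B(v))$. As the cuts are arbitrary, counter $i$ is $O(B(\mu_i))$ throughout its component. Now~\eqref{eq:cut} gives $|c_t(\hat z)|=O(\mathrm{weight}(c_t))$.

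Consequently, the output of the run is within $O(w_t)$ of $L_t$ for all $t$. Suppose that $L_p=\{0\}$, and take an orthonormal basis adapted to $L_0\supseteq\dots\supseteq L_p$. The outputs lie in a box with $\dim L_{t-1}-\dim L_t$ sides of length $O(w_t)$ for each $t\ge1$, and with the remaining sides of length $O(1)$. Such a box contains $O(\Phi(x))$ integer points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
If $\lambda(K_*)\ne\{0\}$ for some chain, apply Lemma~\ref{lem:lower} with $x=(n,\dots,n)$ and $w_{p+1}=\max\{w_p,2^n\}$. Since $N$ is monotone, we obtain the first case.

Otherwise, replace $\max$ by $+$ in the expression for $\Phi$. For each chain and each order, this gives a polynomial with non-negative integer coefficients that is $\Theta(\Phi)$. Let $P_\xi$ be the minimum of these polynomials over the orders of $\xi$. Lemma~\ref{lem:upper} gives $N_\xi=O(P_\xi)$. Let $C$ be the constant of Lemma~\ref{lem:lower}, and suppose that $\min x\ge2C$ and $\max x\le2^{(\min x)/(2C)}$. Then that lemma applies to $x'=\lfloor x/C\rfloor\ge x/(2C)$, so $N_\xi(x)=\Omega(P_\xi(x'))=\Omega(P_\xi(x))$. Finally, $\sum_\xi P_\xi$ is again a minimum of polynomials. All cones involved are rational and explicitly given, so the construction is effective.
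\end{proof}

\section{The Leading Coefficient}\label{sec:limit}

We return to the state-space size with one parameter.

\begin{theorem}\label{thm:limit}
Let $R(n)=|\Reach(p(u+nv))|$. Either $R\in2^{\Omega(n)}$, or there are $k\in\N$ and $\gamma>0$ such that $R(n)=(\gamma+o(1))\,n^k$.
\end{theorem}

\noindent\textbf{Intuition.}
Divide every quantity by the appropriate power of $n$. We show that a limit attained along \emph{some} sequence of $n$ can be approached for \emph{all} large $n$. A small extra input then allows us to hit every lattice point near this limit. Thus, the outputs of a chain fill a dilated compact set, and we can count them by volume.

\subsection{Rescaling runs}

By Theorem~\ref{thm:growth}, we may assume that $R$ is polynomially bounded. Extend the counting instance for $R$ by a second input, incremented on every edge. A shortest computation to a configuration has fewer than $R(n)$ steps. Hence, there is an integer $\kappa\ge1$ such that $R(n)=N(n,n^\kappa)$ for all large $n$. This is the only property of $R$ that we use. It also holds for the number of markings of a Petri net whose transitions are split into two VASS edges.

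An \emph{$n$-run} is a run with inputs at most $(n,n^\kappa)$. Fix a chain from Proposition~\ref{prop:klm}. On $K$, the second input is the sum of all edge coordinates, and $\alpha^1=0$. So $K_*=\{0\}$. For $x=(n,n^\kappa)$, all weights are powers of $n$, and one order is greedy for all $n\ge2$. For this order, write $B(v)=n^{\deg v}$. Put $a(i)=\deg\mu_i$ and $\deg e=\deg f_e=\max\{\deg f_e^-,\deg f_e^+\}$. Fixed variables have degree $0$. The degrees of free variables and the numbers $a(i)$ are positive. The two inputs have degrees at most $1$ and $\kappa$.

Let $D$ bound the degrees of edges. For $0\le j\le D$, a \emph{$j$-cell} is the vertex set of a weakly connected component of the graph obtained by keeping only the edges of degree greater than $j$. The \emph{gauges} are the following linear forms, each equipped with a degree:
\begin{itemize}
\item every variable of the chain, with its degree;
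\item $\Delta_i(f|S)$ with degree $a(i)+j$, for $i\in I$ and every $j$-cell $S$ in the component of $i$.
\end{itemize}
Let $\gv zt$ be the vector of the numbers $g(z)/t^{\deg g}$, where $g$ ranges over the gauges of positive degree. In an $n$-run, Lemma~\ref{lem:upper} bounds every variable $v$ by $O(n^{\deg v})$ and every counter $i\in I$ by $O(n^{a(i)})$. Together with~\eqref{eq:cut}, this gives $\gv zn=O(1)$.

Let $X_l$ be the subspace of $X$ where all gauges of degree less than $l$ vanish. Then $X=X_1\supseteq X_2\supseteq\cdots$, and $X_l=\{0\}$ for large $l$.

\begin{lemma}\label{lem:positive}
Each $X_l$ contains an integer vector $\nu^l$ that is positive on all variables of degree at least $l$. Moreover, $\deg\alpha_i\le a(i)$ for $i\in I$.
\end{lemma}
\begin{proof}
For large $s$, let $F$ be the frame of Lemma~\ref{lem:reserve} for $x=(s,s^\kappa)$, and let $z$ be its merged vector. Since $F[\rho_0]$ is an $O(s)$-run, $\gv zs=O(1)$. So $z$ is within $O(s^{l-1})$ of $X_l$. Each free variable $v$ of $z$ is at least $s^{\deg v}$. For large $s$, the nearest point of $X_l$ is therefore positive on the variables of degree at least $l$. As $X_l$ is rational, it contains an integer vector with this property. In the same run, a free $\alpha_i$ is at least $s^{\deg\alpha_i}$ and at most $O(s^{a(i)})$.
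\end{proof}

The rescaling is done in each component separately. A \emph{graded graph} is a strongly connected VASS with integer degrees $1\le\deg e\le D$ and $a(i)\ge1$ that has the following property. For every $l\ge1$, there is an integer circulation $\nu^l$ which is positive on the edges of degree at least $l$, and on which all gauges of degree less than $l$ vanish. Here, the gauges are the edge variables and the cell forms defined above. By Lemma~\ref{lem:positive}, every component, restricted to its active counters, is a graded graph.

The gauges for $j=0$ are the forms $\Delta_i$. All other gauges of a graded graph are \emph{load gauges}. Accordingly, we split $\gv{\#\pi}t$ into the \emph{displacement} $\disp_t(\pi)=(\Delta_i(\pi)/t^{a(i)})_i$ and the \emph{load} $\load_t(\pi)$. A \emph{trajectory at scale $t$} is a path $\pi$ with a real starting point $\chi$. Its \emph{positions} are the points $\chi+\disp_t(\pi')$ for the prefixes $\pi'$ of $\pi$. Its \emph{profile} consists of the two end vertices, $\chi$, $\disp_t(\pi)$, and $\load_t(\pi)$.

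A profile is \emph{realizable} if, for every $\eps>0$ and all sufficiently large integers $t$, there is a trajectory at scale $t$ with the same end vertices and starting point, with displacement and load within $\eps$ of the given ones, and with all positions at least $-\eps$ in every coordinate.

\begin{lemma}\label{lem:scale}
In a graded graph, consider trajectories at integer scales tending to infinity, with all positions in a fixed box $[0,b]^I$. If their profiles converge, then the limit is realizable.
\end{lemma}

The proof is given in Appendix~\ref{app:scale}. Call $\zeta$ a \emph{limit vector} if $\gv{z_n}n\to\zeta$ for vectors $z_n$ of $n$-runs, along some infinite sequence of $n$.

\begin{lemma}\label{lem:local}
For every $\eps>0$, there are $\delta>0$ and integer vectors $c_t\in X$ such that the following holds for every limit vector $\zeta$ and all sufficiently large $t$. If $z$ is an integer solution of the equations, possibly with negative entries, and $\|\gv zt-\zeta\|_\infty\le\delta$, then $z+c_t$ is the vector of a $\lceil(1+\eps)t\rceil$-run.
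\end{lemma}
\begin{proof}
Let $A\ge1$ bound the degrees of all gauges, and let $\eta\in(0,1)$ be small. Put $s=\lfloor\eta t\rfloor$, $\delta=\eta^A/4$, and $\nu=\sum_{l=1}^A s^l\nu^l$. Then $\gv\nu s=O(1)$, and each free variable $v$ of $\nu$ is at least $s^{\deg v}$. For large $t$, we have $2\delta t^l\le\frac23s^l$ for $1\le l\le A$. The entries of $\zeta$ belonging to variables are non-negative, so $z+\nu\ge0$. The hidden constants below do not depend on $\eta$ or $\zeta$.

Consider one component. The runs defining $\zeta$ give trajectories with starting points $(\alpha_i/n^{a(i)})_i$. Since $\deg\alpha_i\le a(i)$, these points converge to some $\chi$, and $\alpha_i(z)\ge(\chi_i-\delta)t^{a(i)}$. Lemma~\ref{lem:scale} yields a path $\pi$ through the component such that $\gv{\#\pi}t$ is within $\delta$ of the corresponding part of $\zeta$, and its positions from $\chi$ are at least $-\delta$.

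The vector $r=f(z+\nu)-\#\pi$ is an integer circulation with $r_e\ge s^{\deg e}/3$ and $\gv rs=O(1)$. Let $S$ be a non-empty proper set of vertices, and let $j$ be the largest degree in $\partial S$. Then $S$ is a union of $j$-cells. Hence, $\Delta_i(r|S)=O(s^{a(i)+j})$, while $r(\partial S)\ge s^j/3$. By Lemma~\ref{lem:order}, we can append to $\pi$ a cycle with Parikh vector $r$ whose prefixes change counter $i$ by $O(s^{a(i)})$.

Doing this in every component, we obtain a pseudo-run with vector $z+\nu$ and $\df_i=O(s^{a(i)})$. The frame of Lemma~\ref{lem:reserve} for $x=(s,s^\kappa)$ turns it into a run. Let $c_t$ be $\nu$ plus the merged vector of this frame. The inputs of $c_t$ are $O(s)$ and $O(s^\kappa)$. For large $t$, the inputs of $z$ are at most $(1+\delta)t$ and $(1+\delta)t^\kappa$. It suffices to take $\eta$ small enough.
\end{proof}

\subsection{Counting by volume}

Let $O_n$ be the set of outputs of the $n$-runs of the chain. Fix an integer solution $z_0$, and put $o=\lambda(z_0)$ and $M_l=\lambda(X_l)$. The outputs of the integer vectors of $X$ form a lattice $\Gamma$ of full rank in $M_1$, and $O_n\subseteq o+\Gamma$. Normalize the volume on $M_1$ so that $\Gamma$ has covolume $1$. We write $M_l\ominus M_{l+1}$ for the orthogonal complement of $M_{l+1}$ in $M_l$, and $\mathrm{pr}_l$ for the projection onto it. Let $T_t$ multiply this complement by $t^l$. Then $\det T_t=t^{k_\xi}$, where $k_\xi=\sum_{l\ge1}\dim M_l$.

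For $J\subseteq M_1$, put $J[t]=o+(\Gamma\cap T_tJ)$. The lattice $T_t^{-1}\Gamma$ has a fundamental domain of diameter $O(1/t)$. So every bounded Jordan measurable $J$ satisfies
\begin{equation}\label{eq:jordan}
|J[t]|=(\vol J+o(1))\,t^{k_\xi}.
\end{equation}
The \emph{limit shape} $\Sigma$ is the set of all subsequential limits of $T_n^{-1}(y_n-o)$, where $y_n\in O_n$.

\begin{lemma}\label{lem:shape}
The set $\Sigma$ is compact, $\vol\Sigma>0$, and $|O_n|=(\vol\Sigma+o(1))\,n^{k_\xi}$. If $J\supseteq\Sigma$ is open, then $O_n\subseteq J[n]$ for all large $n$.
\end{lemma}
\begin{proof}
Write $z\in X$ as $\sum_l t^lz^l$ with $z^l\in X_l\ominus X_{l+1}$. For a gauge $g$ of degree $l$,
\begin{equation}\label{eq:graded}
\frac{g(z)}{t^l}=g(z^l)+O\Bigl(\frac1t\sum_{l'<l}\|z^{l'}\|\Bigr),\qquad
T_t^{-1}\lambda(z)=\sum_l\mathrm{pr}_l\,\lambda(z^l)+O\Bigl(\frac1t\sum_l\|z^l\|\Bigr).
\end{equation}
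The gauges of degree $l$ separate the points of $X_l\ominus X_{l+1}$. By induction on $l$, a bound on $\gv zt$ therefore gives a bound on all $z^l$. So the sets $T_n^{-1}(O_n-o)$ are uniformly bounded. They are non-empty for large $n$. Hence, $\Sigma$ is compact and non-empty, and the last claim holds. Approximating $\Sigma$ by finite unions of open balls and using~\eqref{eq:jordan}, we get $\limsup|O_n|/n^{k_\xi}\le\vol\Sigma$.

Fix $\eps>0$, and take $\delta$ and $c_t$ from Lemma~\ref{lem:local}. Let $\sigma\in\Sigma$ be obtained from $n$-runs with vectors $z_0+\sum_l n^lz_n^l$. Passing to a subsequence, assume that $z_n^l\to z^l$. These runs then have a limit vector $\zeta$. For every $t$, let $\bar z_t$ be an integer solution within $O(1)$ of $z_0+\sum_l t^lz^l$. By~\eqref{eq:graded}, $\gv{\bar z_t}t\to\zeta$ and $T_t^{-1}(\lambda(\bar z_t)-o)\to\sigma$.

Let $y\in o+\Gamma$ satisfy $\|T_t^{-1}(y-o)-\sigma\|<\delta'$. For large $t$, we have $y-\lambda(\bar z_t)=\lambda(\sum_l t^lu^l)$ for some $u^l\in X_l$ of norm $O(\delta')$. The fibre of $\lambda$ in $X$ over this point is a rational affine space containing an integer point. So it contains one within $O(1)$ of $\sum_l t^lu^l$. Adding it to $\bar z_t$, we obtain an integer solution $z$ with $\lambda(z)=y$ and $\|\gv zt-\zeta\|_\infty\le O(\delta')+o(1)$. For sufficiently small $\delta'$, Lemma~\ref{lem:local} applies to $z$.

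Cover $\Sigma$ by finitely many open balls of radius $\delta'$ centred in $\Sigma$, and let $J$ be their union. We have shown that $J[t]+\lambda(c_t)\subseteq O_{\lceil(1+\eps)t\rceil}$ for all large $t$. Since the sets $O_n$ increase, $\liminf|O_n|/n^{k_\xi}\ge(1+\eps)^{-k_\xi}\vol J$. Now $\vol J>0$, $\vol J\ge\vol\Sigma$, and $\eps$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
For large $n$, $R(n)$ is the size of the union of the sets $O_n$ over all chains. Let $k=\max_\xi k_\xi$. By Lemma~\ref{lem:shape}, $R\in\Theta(n^k)$. Given $\eps>0$, choose for each chain a finite union $J_\xi$ of open balls that contains its limit shape and exceeds it in volume by at most $\eps$. Replacing each $O_n$ by $J_\xi[n]$ changes the size of the union by $O(\eps n^k)$ for large $n$. By inclusion and exclusion, it suffices to show that the size of every intersection of sets $J_\xi[n]$, divided by $n^k$, converges.

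Suppose that two of the chains involved have different sequences $(M_l)$ and $(M'_l)$. For every $l\ge0$, the difference of two points of the intersection is within $O(n^l)$ of both $M_{l+1}$ and $M'_{l+1}$, and hence of $M_{l+1}\cap M'_{l+1}$. Counting as in Lemma~\ref{lem:upper}, the intersection has size $O(n^{k'})$, where $k'=\sum_{l\ge1}\dim(M_l\cap M_l')<k$.

Otherwise, all chains involved have the same maps $T_n$. The intersection of their cosets $o+\Gamma$ is either empty or a coset of a lattice of full rank in $M_1$. In the latter case, the differences between the points $o$ tend to zero under $T_n^{-1}$. Convergence then follows as in~\eqref{eq:jordan}, applied to this lattice and to the intersection of the sets $J_\xi$.
\end{proof}

\section{Computational Complexity}

In the next theorem, $k$ is part of the input. The upper bounds hold for binary encoding.

\begin{theorem}\label{thm:complexity}
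Let $R(n)=|\Reach(p(u+nv))|$.
\begin{itemize}
\item For strictly positive $v$, deciding $R\in\Omega(n^k)$ is $\mathbf{NP}$-complete, deciding $R\in O(n^k)$ is $\mathbf{coNP}$-complete, and deciding $R\in\Theta(n^k)$ is $\mathbf{DP}$-complete.
\item For strictly positive $v$ and strongly connected VASS, polynomiality of $R$ is decidable and the degree is computable in polynomial time.
\item For arbitrary $v$, the degree of a polynomially bounded $R$ is not bounded by any primitive recursive function of the size of the instance.
\end{itemize}
\end{theorem}

\subsection{Lower bounds}

Let $\mathcal L(n)$ be the maximal length of a computation that starts in any state with all $d$ counters equal to $n$. By~\cite{AK}, deciding whether $\mathcal L$ is in $\Omega(n^3)$, $O(n^3)$, or $\Theta(n^3)$ is hard for $\mathbf{NP}$, $\mathbf{coNP}$, or $\mathbf{DP}$, respectively. Add a counter for the original steps and an initial state leading to all states. Add also a final state, accessible from all states, whose loops discard a token or move a token between any two counters. Start all counters at $n$. The maximal sum $H$ of the counters is $\Theta(n+\mathcal L(n))$, and every vector with sum at most $H$ is reachable in the final state. So $R=\Theta((n+\mathcal L)^{d+1})$, and the three hardness results follow with $k=3(d+1)$.

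For the last item, we use the construction of Mayr and Meyer~\cite{MM}. For each $h$, it gives an initialized VASS of size polynomial in $h$ with a finite reachability set, in which some counter $r$ attains the Ackermann number $\mathrm{Ack}(h)$. Add the five counters of Example~\ref{ex}, with $n$ tokens in total. From every state, allow a move to a new state where tokens can be redistributed among these five counters. From there, the VASS of Example~\ref{ex} can be entered by decrementing $r$, and one can return at any time. Each visit turns a total of $s$ tokens into $O(s^2)$ tokens, and it can produce $\Omega(s^2)$ of them. The number of visits is bounded independently of $n$. Hence, $R$ is polynomially bounded and its degree is at least $2^{\mathrm{Ack}(h)}$.

\subsection{Upper bounds}

Let $v$ be strictly positive. Up to a constant factor, it suffices to count the configurations with a given last state $q$. We can write down the chains directly. The first component is the loop adding $v$ and incrementing the input, with fixed entry values. It is followed by the strongly connected components of $\A$ along a sequence of connecting edges leading from $p$ to $q$. All other entry and exit values are free, and all counters are active. These chains are perfect, because the first loop increases every counter. They have polynomial size. If $\A$ is strongly connected, there is one chain for each $q$.

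It remains to evaluate one chain in polynomial time, although it has exponentially many cut forms. We follow a greedy order for $x=n$ and process all forms of weight $n^l$ at once. The cut forms of weight at most $n^l$ are the forms $\Delta_i(f^\pm|S)$ where $\deg\mu_i<l$ and $S$ is a non-empty proper union of weak components of the graph of edges with $\deg f_e^\pm>l-\deg\mu_i$. This description needs only the degrees below $l$, which are already known. It suffices to impose the equations for single weak components, or none if there is only one.

The resulting cone can change only if $l=1$ or $l$ is a sum of two known degrees. There are polynomially many such $l$. They have polynomially many bits, because each new degree is at most twice the largest earlier one. The coordinates vanishing on a cone are found by linear programming, and together with its equations they determine its span. Thus, we can decide whether $\lambda(K_*)=\{0\}$ and compute the degree of $\Phi$ in polynomial time.

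Now $R\in\Omega(n^k)$ iff some chain is exponential or has degree at least $k$, and $R\in O(n^k)$ iff $R\notin\Omega(n^{k+1})$. This proves all upper bounds of Theorem~\ref{thm:complexity}.

\section{Conclusions, future work}

A VASS state space that does not grow at least exponentially has a computable integer degree and a positive leading coefficient. Our proof that this coefficient exists uses compactness and gives neither an algorithm for approximating it nor a rate of convergence. We leave both questions open. We also do not determine the exact complexity of deciding $R\in O(n^k)$ for a given $k$ when some counters start at constant values.

\appendix
\section{A Proof of Lemma~\ref{lem:order}}\label{app:order}

We use a walk that serves the outgoing edges of each vertex in proportion to $f$, in the manner of rotor walks~\cite{HolP}. The last-exit rule of~\cite{AEB} makes it an Euler tour. Let $E\neq\emptyset$ be the set of edges.

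Fix a spanning tree directed towards $o$. Give the $f_e$ copies of each edge $e$ the stamps $1/f_e,2/f_e,\dots,1$. At each vertex, list the copies of the outgoing edges by increasing stamp. At the vertices other than $o$, break ties so that a copy of the tree edge is last. Start at $o$ and always take the first unused copy. Since $f$ is a circulation, the walk can stop only at $o$, with the list of $o$ exhausted. At that time, a vertex with an exhausted list has had all its incoming copies used, so the lists of its children in the tree are exhausted too. Hence, the walk has Parikh vector $f$.

Fix a prefix $\pi$, and let $g=\#\pi$. Let $s_q$ be the last stamp used at vertex $q$, or $0$ if there is none. For an edge $e$ with source $q$, put $s_e=s_q$. Then
\[
s_ef_e-1\le g_e\le s_ef_e .
\]
For $\theta\in[0,1)$, let $S_\theta=\{q:s_q>\theta\}$. The prefix leaves $S_\theta$ at most once more often than it enters it, while $f$ leaves and enters it equally often. Therefore,
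\[
\sum_{e\text{ leaving }S_\theta}(s_e-\theta)f_e+\sum_{e\text{ entering }S_\theta}(\theta-s_e)f_e\ \le\ |E|+1 .
\]
All terms on the left are non-negative. An edge $e$ from $q$ to $q'$ belongs to $\partial S_\theta$ for every $\theta$ strictly between $s_q$ and $s_{q'}$. Letting $\theta$ tend to $s_{q'}$ gives $f_e|s_q-s_{q'}|\le|E|+1$. Summing over the edges, we obtain $\int_0^1f(\partial S_\theta)\,d\theta\le|E|(|E|+1)$. Finally,
\[
\Delta_i(\pi)=\sum_e s_ef_e\Delta_i(e)+O(1)=\int_0^1\Delta_i(f|S_\theta)\,d\theta+O(1).
\]
The range $\theta<\min_qs_q$ contributes $(\min_qs_q)\,\Delta_i(f)$. For the other $\theta$, the set $S_\theta$ is proper, and the integrand is at most $h_if(\partial S_\theta)$ in absolute value. This range contributes $O(h_i)$.\qed

\section{A Proof of Lemma~\ref{lem:scale}}\label{app:scale}

We proceed by induction on $D$. For $D=0$, there are no edges and the claim is trivial. Let $D\ge1$.

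Consider a $1$-cell with its edges of degree at least $2$, and lower their degrees by one. Its $j$-cells are the original $(j+1)$-cells contained in it. Its gauges are thus load gauges of the original graph with degrees lowered by one. It is a graded graph, as witnessed by the restrictions of the circulations $\nu^{l+1}$. For a path $\sigma$ in this graph, $t\cdot\load_t(\sigma)$ consists of the displacement and the load of $\sigma$ measured in the cell, padded with zeros.

\medskip\noindent\textbf{Fast and slow directions.}
Let $W_l$ be the space of circulations on which all load gauges of degree at most $l$ vanish. Summing over the $1$-cells shows that $\Delta_i$ vanishes on $W_l$ if $a(i)<l$. Also, $\nu^{l+1}\in W_l$, and $\Delta_i(\nu^{l+1})=0$ if $a(i)\le l$. Put
\[
V=\bigoplus_{l\ge1}\bigl\{(\Delta_i(u))_{i:\,a(i)=l}\ :\ u\in W_l\bigr\}\ \subseteq\ \R^I,
\]
and let $\Pi$ be the orthogonal projection onto $V^\perp$. The following two claims say that movement in $V^\perp$ is determined by the load, whereas movement in $V$ is cheap.

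\medskip\noindent\emph{Claim 1. There is a linear map $\Lambda$ such that every path $\pi$ satisfies}
\[
\Pi\disp_t(\pi)=\Lambda\load_t(\pi)+O\bigl((1+\|\load_t(\pi)\|)/t\bigr).
\]
Indeed, the $l$-th block of the linear map $f\mapsto\Pi\Delta(f)$ vanishes on $W_l$. So it is a linear combination of the flow balances at the vertices and the load gauges of degree at most $l$. The balances of a path are $O(1)$. After division by $t^l$, the gauges of degree exactly $l$ define $\Lambda$, and the other terms give the error.

\medskip\noindent\emph{Claim 2. For every vertex $q$, integer $s\ge1$, and $v\in V$ with $\|v\|\le1$, there is a cycle $\gamma$ at $q$ with $\disp_s(\gamma)=v+O(1/s)$ and $\load_s(\gamma)=O(1/s)$, all of whose prefixes have $\disp_s=O(1)$.}

\smallskip
Let $A$ bound $D$ and all $a(i)$. For $1\le l\le A$, choose $u^l\in W_l$ of norm $O(1)$ with $\Delta_i(u^l)=v_i$ whenever $a(i)=l$. Let $f^l\in W_l$ be an integer vector within $O(1)$ of $s^lu^l$, and put
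\[
f=\nu^1+\sum_{l=1}^A\bigl(f^l+Cs^l\nu^{l+1}\bigr).
\]
For a large integer constant $C$, the $l$-th summand is at least $s^l$ on the edges of degree greater than $l$, and it is zero on the other edges. Hence, $f_e\ge s^{\deg e-1}$. A load gauge of degree $r$ vanishes on the summands with $l\ge r$, so its value on $f$ is $O(s^{r-1})$. Furthermore, $\Delta_i(f)=s^{a(i)}v_i+O(s^{a(i)-1})$. If $j$ is the largest degree in $\partial S$, then $S$ is a union of $j$-cells. Thus, $\Delta_i(f|S)=O(s^{a(i)+j-1})$ and $f(\partial S)\ge s^{j-1}$. Lemma~\ref{lem:order} with $h_i=O(s^{a(i)})$ proves the claim.

\medskip
Let $P$ be the limit profile. Fix an integer $M\ge2$, and put
\[
\eps=1/M,\qquad \delta=(\eps/2)^A,\qquad \eta=\delta/(4M).
\]
From now on, hidden constants depend only on the graph, $b$, and $P$. Let $t$ be large and $s=\lfloor\eps t\rfloor$. The space $V$ is invariant under a change of scale. So, for every $v\in V$ with $\|v\|\le\delta$, Claim~2 provides at every vertex a \emph{correction}. This is a cycle with $\disp_t=v+O(1/s)$ and $\load_t=O(1/t)$ whose prefixes have $\disp_t=O(\eps)$.

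\medskip\noindent\textbf{Cutting a trajectory into steps.}
Take a trajectory $(\pi,\chi)$ from the given sequence, at a scale $n$ that is sufficiently large in terms of $\eps$. In particular, its profile is within $\eps$ of $P$. Each edge of degree $1$ in $\pi$ forms one \emph{step}. Cut the subpaths between these edges greedily into steps that use each edge $e$ at most $n^{\deg e-1}$ times. As $\pi$ uses $e$ only $O(n^{\deg e})$ times, there are $O(n)$ steps.

A step of the second kind is a trajectory in a $1$-cell. By~\eqref{eq:cut}, its profile in the cell is bounded. Consequently, every step $\sigma$ has $\load_n(\sigma)=O(1/n)$. As $n\to\infty$, the distance of these profiles from the realizable profiles of the cell tends to zero uniformly. Otherwise, a convergent subsequence would contradict the induction hypothesis. Hence, if $n$ is large, then for all large $t$ every step $\sigma$ has a replacement $\sigma^t$ with the same end vertices such that
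\begin{equation}\label{eq:step}
\|\disp_t(\sigma^t)-\disp_n(\sigma)\|\le\eta,\qquad \|t\load_t(\sigma^t)-n\load_n(\sigma)\|\le\eta,
\end{equation}
and the positions of $\sigma^t$ are at least $-\eta$ when it starts where $\sigma$ starts in $\pi$. For an edge of degree $1$, we take $\sigma^t=\sigma$.

\medskip\noindent\textbf{Grouping steps into loops.}
Divide the steps into $O(M)$ \emph{blocks} of at most $\eps n$ consecutive steps. Partition $[0,b]^I$ into finitely many sets of diameter at most $\delta/4$. Colour each boundary between steps by its vertex and by the set containing its position. Scan each block as follows. If the current colour occurs again in the block, the steps up to its last occurrence form a \emph{loop}. In either case, the next step of the block, if any, is declared \emph{single}, and the scan continues after it. Each colour is processed at most once per block. So the total number $H$ of loops and single steps is bounded independently of $n$, and we may assume $H\le\eps n$.

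\medskip\noindent\textbf{The new trajectory.}
Fix $n$, and let $t\ge n/\eps$ be large. Start at $\chi$, replace every step $\sigma$ by $\sigma^t$, and execute every loop $\lfloor t/n\rfloor$ times. Between steps, the \emph{error} is the current position minus the position in $\pi$ at which the original of the next step starts. At the end, we compare with the last position of $\pi$.

Insert a correction after every single step, after every execution of a loop, and after every $M$ steps within such an execution. Each correction cancels the $V$-component of the error up to $O(1/s)$. Between two corrections, the error changes by at most $M\eta+\delta/4=\delta/2$. Here, the first term comes from~\eqref{eq:step} and the second from restarting a loop. So, for large $t$, the $V$-component of the error has norm at most $\delta$ between steps, and all the corrections exist. Their number is at most $(t/n)(O(n)/M+H)+H=O(\eps t)$. The norms of their loads therefore sum to $O(\eps)$.

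We now compare the loads of the two paths, each at its own scale. By~\eqref{eq:step}, the copies of a loop step $\sigma$ have total load
\[
\lfloor t/n\rfloor\load_t(\sigma^t)=\load_n(\sigma)+O(\eps/n).
\]
The single steps contribute $O(H/n)=O(\eps)$ to either path. Within one block, the norms of the loads of all steps sum to $O(\eps)$ in either path. Hence, a prefix of the new path ending between steps and the corresponding prefix of $\pi$ have loads $O(1)$ that differ by $O(\eps)$. By Claim~1, the $V^\perp$-component of the error is $O(\eps)$ as well.

Thus, the whole error is $O(\eps)$ between steps. All positions inside the steps and the corrections are then at least $-O(\eps)$. The final displacement and load are within $O(\eps)$ of those of $\pi$, and so of those of $P$. This holds for all large $t$, and $\eps$ can be arbitrarily small. Hence, $P$ is realizable.\qed

\begin{thebibliography}{99}\small
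\bibitem{AEB} T.~van Aardenne-Ehrenfest and N.\,G.~de Bruijn. Circuits and trees in oriented linear graphs. \emph{Simon Stevin} 28, 1951.
\bibitem{AK} M.~Ajdar\'ow and A.~Ku\v cera. Deciding polynomial termination complexity for VASS programs. \emph{CONCUR}, 2021.
\bibitem{Bass} H.~Bass. The degree of polynomial growth of finitely generated nilpotent groups. \emph{Proc.\ London Math.\ Soc.} 25, 1972.
\bibitem{BLD} B.~Berthomieu, D.~Le Botlan, and S.~Dal Zilio. Petri net reductions for counting markings. \emph{SPIN}, 2018. arXiv:1807.02973.
\bibitem{BCKNVZ} T.~Br\'azdil, K.~Chatterjee, A.~Ku\v cera, P.~Novotn\'y, D.~Velan, and F.~Zuleger. Efficient algorithms for asymptotic bounds on termination time in VASS. \emph{LICS}, 2018.
\bibitem{Ehrhart} E.~Ehrhart. Sur les poly\`edres rationnels homoth\'etiques \`a $n$ dimensions. \emph{C.\,R.\ Acad.\ Sci.\ Paris} 254, 1962.
\bibitem{Hoffman} A.\,J.~Hoffman. On approximate solutions of systems of linear inequalities. \emph{J.\ Res.\ Nat.\ Bur.\ Standards} 49, 1952.
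\bibitem{HolP} A.\,E.~Holroyd and J.~Propp. Rotor walks and Markov chains. \emph{Contemp.\ Math.} 520, 2010.
\bibitem{HP} J.~Hopcroft and J.-J.~Pansiot. On the reachability problem for 5-dimensional vector addition systems. \emph{Theoret.\ Comput.\ Sci.} 8, 1979.
\bibitem{Kosaraju} S.\,R.~Kosaraju. Decidability of reachability in vector addition systems. \emph{STOC}, 1982.
\bibitem{Lambert} J.-L.~Lambert. A structure to decide reachability in Petri nets. \emph{Theoret.\ Comput.\ Sci.} 99, 1992.
\bibitem{Leroux} J.~Leroux. Polynomial vector addition systems with states. \emph{ICALP}, 2018.
\bibitem{LS} J.~Leroux and S.~Schmitz. Reachability in vector addition systems is primitive-recursive in fixed dimension. \emph{LICS}, 2019. arXiv:1903.08575.
\bibitem{Mayr} E.\,W.~Mayr. An algorithm for the general Petri net reachability problem. \emph{STOC}, 1981.
\bibitem{MM} E.\,W.~Mayr and A.\,R.~Meyer. The complexity of the finite containment problem for Petri nets. \emph{J.\ ACM} 28, 1981.
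\bibitem{Pansu} P.~Pansu. Croissance des boules et des g\'eod\'esiques ferm\'ees dans les nilvari\'et\'es. \emph{Ergodic Theory Dynam.\ Systems} 3, 1983.
\bibitem{WD} J.\,F.~Watson and A.\,A.~Desrochers. State-space size estimation of Petri nets: a bottom-up perspective. \emph{IEEE Trans.\ Robotics and Automation} 10(4), 1994.
\bibitem{Woods} K.~Woods. Presburger arithmetic, rational generating functions, and quasi-polynomials. \emph{J.\ Symbolic Logic} 80, 2015.
\bibitem{Zuleger} F.~Zuleger. The polynomial complexity of vector addition systems with states. \emph{FoSSaCS}, 2020. arXiv:1907.01076.
\end{thebibliography}

\end{document}
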